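\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatorname{colim}}

\title{Delocalized twisted cohomology of stacks\\ with compact automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

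\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
Let $G\to X$ be a gerbe with band $U(1)$ over an orbifold, and let $G_L$ be its pull-back to the loop orbifold $LX$. Bunke, Schick and Spitzweck construct a local system $\cL$ on $G_L$ by purely topological means. Their main theorem \cite[Sec.~3.3]{BSS08} is an isomorphism
\begin{equation}\label{eq:bss}
H^*(G_L;\cL)\cong H^*\big(\Omega(LX;\cL)[[z]],\ d+\lambda\tfrac{d}{dz}\big),
\end{equation}
where $z$ has degree two and the three-form $\lambda$ represents the Dixmier--Douady class. A two-periodic version of the left-hand side is constructed in \cite{BSS11}. By a theorem of Tu and Xu \cite{TX06}, the two-periodic version of the right-hand side, taken with compact supports, is the complexified twisted $K$-theory of $X$.

\subsubsection{}
These results require finite automorphism groups. Twisted $K$-theory, on the other hand, is defined for every proper smooth stack \cite{TXL04}. This class contains the quotients $[M/\Gamma]$ by compact Lie groups, and also stacks which have this form only locally. The loop stack of such a stack is in general singular, and the circle bundle which a gerbe induces on it need not be flat. The aim of this paper is to remove the finiteness assumption, both from the comparison between topology and differential forms and from the comparison with $K$-theory.

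\subsection{Description of the results}

\subsubsection{}
We first extend (\ref{eq:bss}) as it stands. We replace $LX$ by the stack $\Lambda X$ of those families of loops which locally come from a compact group (see \ref{par:sectors}). This is a topological notion, and $\Lambda X=LX$ for orbifolds. The pull-back $G_\Lambda$ of the gerbe carries a canonical local system $\cL$. Theorem \ref{thm:sectors} gives, for every proper smooth stack $X$, an isomorphism
\begin{equation}\label{eq:sec}
H^*(G_\Lambda;\cL)\cong H^*\big(C(\Lambda X;\cL)[[z]],\ D+\lambda\tfrac{d}{dz}\big),
\end{equation}
where $C(\Lambda X;\cL)$ is a Cartan complex. For orbifolds this specializes to (\ref{eq:bss}).

\subsubsection{}
Beyond orbifolds the groups (\ref{eq:sec}) do not detect twisted $K$-theory (see \ref{par:example}). We therefore introduce two $\Z/2\Z$-graded complexes of sheaves on the coarse moduli space $|X|$.
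\begin{enumerate}
\item The complex $\cD_G$ uses only the topology of $G\to X$. It is defined if $G$ is locally the quotient of a locally compact space by a compact Lie group and $|X|$ is Hausdorff, second countable and locally of finite dimension.
\item The complex $\cA_G$ is defined if $X$ is a proper smooth stack. Its sections are compatible families of equivariant forms on fixed point sets which are \emph{entire of exponential type} in the Lie algebra variable. For an orbifold it is quasi-isomorphic to the two-periodic complex $(\Omega_{LX}(\cL),d+\lambda)$.
\end{enumerate}
Let $H^*_{per}(X;G)$ and $H^*_{dR,per}(X;G)$ be the cohomology groups of their compactly supported sections. The main result of the paper (Theorems \ref{thm:compare} and \ref{thm:chern}) is that there are canonical isomorphisms
\begin{equation}\label{eq:main}
K^*(X;G)\otimes\C\ \xrightarrow[\ \cong\ ]{\ \ch\ }\ H^*_{per}(X;G)\ \cong\ H^*_{dR,per}(X;G).
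\end{equation}
The first holds for all topological stacks as in (1), the second for all proper smooth stacks. The gerbe is arbitrary, $X$ need not be compact or a global quotient, and $K$-theory is not completed.

\subsubsection{}
For $X=[M/\Gamma]$ the complex $\cA_G$ has a smaller model $\Omega_\lambda(M,\Gamma;L)$ made of forms on the fixed point sets $M^\gamma$ (Proposition \ref{prop:small}). Replacing entire functions by smooth germs gives a complex $\Omega^\infty_\lambda(M,\Gamma;L)$. For compact $M$, Theorem \ref{thm:smooth} states that
\begin{equation}\label{eq:tx}
K^*([M/\Gamma];G)\otimes_{R(\Gamma)}C^\infty(\Gamma)^\Gamma\ \cong\ H^*(\Omega^\infty_\lambda(M,\Gamma;L)).
\end{equation}
Tu and Xu \cite[Introduction and Sec.~5]{TX15} constructed the components of this complex for the individual $\gamma\in\Gamma$. They posed the problem of gluing them and conjectured an Atiyah--Hirzebruch theorem for the result. Formula (\ref{eq:glue}) provides the gluing, and (\ref{eq:tx}) is the Atiyah--Hirzebruch theorem.

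\subsubsection{}
The closest earlier results concern global quotients. Without a twist, Baum, Brylinski and MacPherson \cite{BBM85} treat abelian groups, and Block and Getzler \cite{BG94} prove (\ref{eq:tx}). Also without a twist, Dimakis and Melrose \cite{DM21} give a model on a resolution of the action which needs no extension of scalars. With a twist, Freed, Hopkins and Teleman \cite[Thm.~3.9]{FHT08} compute the completions of $K$-theory at the conjugacy classes of $\Gamma$. For Cartan models of the ordinary cohomology of certain proper groupoids see \cite{Hua26,KT26}.

Compatible families of forms on fixed point sets are due to Block--Getzler and to Duflo--Vergne \cite{DV93}, who call them bouquets. The homotopy in Lemma \ref{lem:descent} is Cartan's \cite[Ch.~5]{GS99}, written so that it applies to bouquets. The finite rank description of $K$-theory classes in Subsection \ref{sub:construction} follows ideas of \cite{RT85} and \cite{GT10}. The new ingredients are the growth condition, the gluing of charts by a filtered colimit, and the complex $\cD_G$.

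\subsubsection{}
Two comparisons are not made here. We do not identify (\ref{eq:tx}) with the chain maps out of the cyclic complex constructed in \cite{TX15}. We relate $\cD_G$ to the complexes of \cite{BSS08} for orbifolds, but not for orbispaces without a smooth structure.

\subsection{Motivation of the definition}

\subsubsection{}\label{par:example}
Let $X$ be the total space of a $U(1)$-gerbe over $S^3$ with non-zero Dixmier--Douady class, and let $G\to X$ be the trivial gerbe. The Leray spectral sequence gives $H^*(X;\C)=\C$. The stack $\Lambda X$ is a disjoint union of copies of $X$, one for each element of $U(1)$, and $\cL$ is constant. Hence $H^*(G_\Lambda;\cL)$ vanishes in odd degrees. But $K^1(X;G)$ decomposes according to the characters of the automorphism group $U(1)$, and the trivial character contributes $K^1(S^3)=\Z$. So the separate sectors miss a rational $K$-theory class altogether. One must record how they fit together.

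\subsubsection{}
If the sectors are glued as in \cite{BG94}, then the stack $[*/\Gamma]$ yields the smooth class functions on $\Gamma$ rather than the span of the characters. A periodic function is a trigonometric polynomial exactly if it extends to an entire function of exponential type. This explains the growth condition.

\section{Bouquets}

\subsection{Bouquets of exponential type}

\subsubsection{}
An \emph{action} $(M,K)$ is a smooth left action of a compact Lie group $K$ on a manifold $M$. A morphism of actions is a homomorphism together with an equivariant smooth map. For $\xi\in\fk$ we set $\xi_M(x)=\frac{d}{dt}|_{t=0}\,e^{-t\xi}x$. A superscript $g\in K$ denotes fixed points, where $K$ acts on $K$ and $\fk$ by conjugation. For $\eta\in\fk^g$ the zeros of $\eta_M$ in $M^g$ form a submanifold $M^{g,\eta}$.

Forms are complex valued. We write $R(K)$ for the \emph{complex} span of the characters and $R^\infty(K)$ for the smooth class functions. By \emph{rigidity} we mean the theorem of Montgomery and Zippin that nearby homomorphisms between compact Lie groups are conjugate.

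\subsubsection{}
A \emph{family} is a collection $\omega=(\omega_g)_{g\in K}$ of smooth maps $\omega_g:\fk^g\to\Omega(M^g)$ such that $k^*\omega_{kgk^{-1}}(\mathrm{Ad}_k\xi)=\omega_g(\xi)$ for all $k\in K$. Families form a $\Z/2\Z$-graded algebra with differential $(D\omega)_g(\xi)=(d-\iota_{\xi_M})\omega_g(\xi)$. We consider two conditions.
\begin{itemize}
\item[(G)] For all $g$ and all commuting $\xi,\eta\in\fk^g$ we have $\omega_{ge^\eta}(\xi)=\omega_g(\xi+\eta)$ after restriction to $M^{g,\eta}$.
\item[(E)] Each $\omega_g$ extends holomorphically to $\fk^g\otimes\C$. For each $g$ and each continuous seminorm on $\Omega(M^g)$ there are $c,r$ with $\|\omega_g(\zeta)\|\le c\,e^{r|\zeta|}$.
\end{itemize}

\begin{ddd}\label{def:bouquet}
We define three complexes.
\begin{enumerate}
\item $A(M,K)$ consists of the families which satisfy (G) and (E).
\item $A^\infty(M,K)$ consists of the families in which $\omega_g$ is only a smooth germ along $M^g\times\{0\}\subseteq M^g\times\fk^g$. We require for each $g$ that (G) holds as an identity of germs at $(y,0)$, for all $(y,\eta)$ with $\eta_M(y)=0$ in some neighbourhood of $M^g\times\{0\}$.
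\item $C^n(M,K)$ consists of the families of polynomial maps of total degree $n$, where $\xi$ has degree two. Here (G) is not imposed.
\end{enumerate}
\end{ddd}

\subsubsection{}\label{par:formal}
All three complexes are contravariant for morphisms of actions. Integration over $[0,1]$ preserves (G) and (E), so equivariantly homotopic maps induce homotopic chain maps. The conditions are local on $M$. Hence $A$ and $A^\infty$ define complexes of sheaves $\cA_{M,K}$ and $\cA^\infty_{M,K}$ on $M/K$. These are modules over the invariant smooth functions and therefore c-soft.

Suppose that a central circle $U(1)\subseteq K$ acts trivially on $M$. A family has \emph{weight one} if $\omega_{ug}=u\,\omega_g$ for all $u\in U(1)$. Similarly we have the weight one parts $R_1(K)$ and $R_1^\infty(K)$. All maps and homotopies in this section commute with translation by such a circle. The results therefore hold for the weight one parts as well.

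\subsection{Bouquets and principal bundles}

\begin{lem}\label{lem:descent}
Let $(P,K\times H)$ be an action such that $H$ acts freely, and let $q:(P,K\times H)\to(P/H,K)$ be the projection. For each of $A$, $A^\infty$ and $C$, the map $q^*$ has a left inverse which is also a homotopy inverse.
\end{lem}

\begin{proof}
Put $L=K\times H$, and let $a\in\Omega^1(P,\fl)$ be any equivariant one-form. For $g\in L$ its restriction to $P^g$ has values in $\fl^g$. Choose a basis $(e_i)$ of $\fl^g$, write $a=\sum a^ie_i$, and put $f_i=(e_i)_Pf$ for a function $f$ on $P^g$. We define an algebra endomorphism $\Phi_a$ of the $\xi$-dependent forms on $P^g$ by
$$\Phi_af=f,\qquad \Phi_a\,df=df-\sum a^if_i,\qquad \Phi_a\xi=\Xi:=\xi+Da+\tfrac12[a,a].$$
The substitution of $\Xi$ in a function of $\xi$ means its finite Taylor expansion around the degree zero part $\xi-a(\xi_P)$.

Let $\ell_i$ be the derivation with $\ell_if=f_i$, $\ell_i\,df=df_i$ and $\ell_i\xi=-[e_i,\xi]$. It annihilates equivariant maps. We claim that
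$$D\Phi_a-\Phi_aD=\sum a^i\,\Phi_a\ell_i .$$
Both sides are odd derivations along $\Phi_a$ which depend only on finite jets, so it suffices to evaluate them on generators.
\begin{itemize}
\item On $f$ both give $\sum a^if_i$.
\item On $df$ both give $\sum a^idf_i+\frac12\sum[a,a]^if_i$.
\item On $\xi$ both give $[\Xi,a]$, because $D^2a=[\xi,a]$ and $[[a,a],a]=0$.
\end{itemize}
Thus $\Phi_a$ is a chain map on families.

It preserves the grading of $C$ and is defined on germs. It preserves (E), by Cauchy's estimates and because $|\zeta-a(\zeta_P)|\le c|\zeta|$ on compact subsets of $P^g$. On $P^{g,\eta}$ the form $a$ has values in the common centralizer of $g$ and $\eta$. The vector fields of this centralizer are tangent to $P^{g,\eta}$, and $\Xi(\xi+\eta)=\Xi(\xi)+\eta$ there. Hence $\Phi_a$ preserves (G).

Now let $\theta\in\Omega^1(P,\fh)$ be a $K$-invariant connection. Then $\Phi_\theta\omega$ is horizontal and does not depend on the $\fh$-component of $\xi$. For $g\in K$ and $h\in H$ the map $P^{(g,h)}\to(P/H)^g$ is a principal $H^h$-bundle over its image. By rigidity the images are open and closed, and they partition $(P/H)^g$ as $h$ runs through the conjugacy classes. So $\Phi_\theta\omega=q^*r\omega$ for a unique family $r\omega$, which inherits (E).

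If $y\in(P/H)^{g,\eta}$ and $p\in P$ lies over $y$, then there are unique $h$ and $\eta'$ with $p\in P^{(g,h),(\eta,\eta')}$, and $\eta'$ depends linearly on $\eta$. This manifold submerges onto a neighbourhood of $y$ in $(P/H)^{g,\eta}$. So $r\omega$ inherits (G) as well.

We have $\Phi_\theta q^*=q^*$, hence $rq^*=\mathrm{id}$. Finally, pull back to $P\times\R$, apply $\Phi_{t\theta}$, and integrate over $t\in[0,1]$. This is a homotopy between $\Phi_0=\mathrm{id}$ and $q^*r$.
\end{proof}

\subsection{Bouquets near an orbit}

\subsubsection{}
We recall some facts from \cite[\S\S1--2]{Seg68}. A Cartan subgroup of a compact Lie group $H$ is a closed, topologically cyclic subgroup of finite index in its normalizer. One can choose Cartan subgroups $Q_1,\dots,Q_m$ with generators $s_j$ whose components represent the conjugacy classes of $\pi_0H$. Every element of $H$ is then conjugate into exactly one of the cosets $C_j=s_jQ_j^0$, and the generators of $Q_j$ are dense in $C_j$. There is an induction map $R(Q_j)\to R(H)$ with
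$$(\mathrm{ind}\,\phi)(s)=\sum_{xQ_j\in(H/Q_j)^s}\phi(x^{-1}sx)$$
for every generator $s$ of a Cartan subgroup; the sum is finite. Let $W_j$ be the stabilizer of $C_j$ in the finite group $N(Q_j)/Q_j$, and let $\cO(C_j)$ be the trigonometric polynomials on $C_j$.

\begin{lem}\label{lem:class}
Restriction gives isomorphisms $R(H)\cong\bigoplus_j\cO(C_j)^{W_j}$ and $R^\infty(H)\cong\bigoplus_jC^\infty(C_j)^{W_j}$.
\end{lem}

\begin{proof}
Both maps are injective. Extend $\phi\in\cO(C_j)^{W_j}$ by zero to $Q_j$. By the formula above and by density, $\mathrm{ind}\,\phi$ equals $|W_j|\phi$ on $C_j$ and vanishes on the other $C_k$. This proves the first assertion.

By uniform approximation, any element of $\bigoplus_jC^\infty(C_j)^{W_j}$ extends to a continuous class function $f$. For $s\in C_j$ the Lie algebra of $Q_j$ is maximal abelian in $\fh^s$, and $\xi\mapsto f(se^\xi)$ is smooth on it. A smooth Weyl invariant function is a smooth function of the invariant polynomials \cite{Sch75}, and these extend to $\fh^s$ by Chevalley's theorem. So $f(se^\xi)$ is smooth on $\fh^s$. Since $(k,\xi)\mapsto kse^\xi k^{-1}$ is a submersion along $\xi=0$, the function $f$ is smooth.
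\end{proof}

\begin{lem}\label{lem:point}
The map which sends $\omega$ to the function $f(g)=\omega_g(0)$ identifies $A(*,H)$ with $R(H)$ and $A^\infty(*,H)$ with $R^\infty(H)$.
\end{lem}

\begin{proof}
Condition (G) says that $\omega_g(\eta)=f(ge^\eta)$. The submersion just used shows that $f$ is smooth, and the assertion on $A^\infty$ follows. Characters satisfy (E). Conversely, under (E) the function $f(s_je^\eta)$ on the Lie algebra of $Q_j$ is periodic and entire of exponential type. Shifting the domain of integration in imaginary directions shows that its Fourier coefficients vanish outside a ball. Now apply Lemma \ref{lem:class}.
\end{proof}

\begin{prop}\label{prop:poincare}
Let $p\in M$ have stabilizer $H$. Restriction along $(\{p\},H)\to(M,K)$ is a quasi-isomorphism from the stalk of $\cA_{M,K}$ at $Kp$ to $R(H)$, placed in even degree. The same holds for $\cA^\infty_{M,K}$ and $R^\infty(H)$.
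\end{prop}

\begin{proof}
Invariant tubular neighbourhoods retract onto the orbit, so we may assume $M=K/H$. Let $K\times H$ act on $K$ by $(k,h)x=kxh^{-1}$. Both factors act freely, so by Lemma \ref{lem:descent} the maps
$$A(K/H,K)\to A(K,K\times H)\leftarrow A(*,H)$$
are quasi-isomorphisms. Restriction to $1\in K$, whose stabilizer is the diagonal copy of $H$, is left inverse to the second map. Its composition with the first is the map in question. Lemma \ref{lem:point} finishes the proof, and the argument for $A^\infty$ is the same.
\end{proof}

\section{Delocalized cohomology of proper stacks}

\subsection{Charts and sectors}

\subsubsection{}\label{par:charts}
Let $G\to X$ be a gerbe with band $U(1)$, in topological or in smooth stacks. For $x\in|X|$ let $H_x$ be the automorphism group of a point of $G$ over $x$. It contains the band as a central circle.

A \emph{frame} over an open set $U\subseteq|X|$ is a principal bundle $P\to G_{|U}$ with compact Lie structure group $K$, on which the band acts through a homomorphism from $U(1)$ to the centre of $K$. It is a \emph{chart} if $P$ is a second countable locally compact Hausdorff space, or in the smooth case a manifold. Then $U(1)\subseteq K$ acts trivially on $P$, and with $\bar K=K/U(1)$ we have
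$$G_{|U}=[P/K],\qquad X_{|U}=[P/\bar K].$$
We call $G\to X$ a \emph{local quotient} if $|X|$ is Hausdorff, second countable, locally of finite covering dimension, and covered by the domains of charts.

A smooth stack is \emph{proper} if it is presented by a proper Lie groupoid (Hausdorff and second countable). If $X$ is proper, then so is $G$. By the linearization theorem \cite{CS13}, $G$ is near $x$ of the form $[V/H_x]$, where $V$ is an invariant ball in a representation. By rigidity the band is the same circle in $H_x$ at all points of $V$. We call $(V,H_x)$ a \emph{linear chart}. In particular, every gerbe over a proper smooth stack is a local quotient.

\subsubsection{}
We fix a set $\cF$ of frames whose charts cover $|X|$. For finite $I\subseteq\cF$ let $P_I$ be the fibre product of the $P_i$ over $G$. It is a frame over $U_I=\bigcap U_i$ with group $K_I=\prod K_i$. We call $I$ \emph{admissible} if it contains a chart. Then $(P_I,K_I)$ is a chart, with the diagonally embedded circle. For $I\subseteq J$ the map $P_J\to P_I$ is a principal $K_{J\setminus I}$-bundle over $U_J$.

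From now on, $\cA_{P,K}$, $\cA^\infty_{P,K}$ and $C(P,K)$ denote the weight one parts.

\subsubsection{}\label{par:colim}
We shall glue sheaves as follows. Suppose that the indices $\alpha$ are finite sets, that unions of indices are indices, and that $F_\alpha$ is a sheaf on an open set $U_\alpha$, where $U_{\alpha\cup\beta}=U_\alpha\cap U_\beta$. Suppose we are given compatible maps $F_{\alpha|U_\beta}\to F_\beta$ for $\alpha\subseteq\beta$. Then $\colim F_\alpha$ denotes the sheaf associated with $U\mapsto\colim_{U\subseteq U_\alpha}F_\alpha(U)$. Its stalk at $x$ is the filtered colimit of the stalks $(F_\alpha)_x$ with $x\in U_\alpha$.

\begin{lem}\label{lem:soft}
On a locally closed subset of $|X|$, a quasi-isomorphism between $\Z/2\Z$-graded complexes of c-soft sheaves induces a quasi-isomorphism on compactly supported sections.
\end{lem}

\begin{proof}
Let $N$ be the sheaf of even or of odd cocycles of the cone. The cone is exact and c-soft. On a relatively compact open set $U$ we thus have $H^1_c(U;N)\cong H_c^{1+2k}(U;N)$ for all $k$, which vanishes since $U$ has finite dimension. So the compactly supported sections of the cone over $U$ form an exact complex. Now take the union over all $U$.
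\end{proof}

\subsubsection{}\label{par:sectors}
Recall that an object of the loop stack $LX$ over $T$ is an object of $X(T)$ with an automorphism $\gamma$. We say that it belongs to the \emph{sector stack} $\Lambda X$ if, locally on $T$, there are a compact Lie group $Q$, an element $s\in Q$, and a continuous action of $Q$ on the object such that $s$ acts by $\gamma$. In an orbispace every family of loops locally has finite order, so that $\Lambda X=LX$.

In a chart, rigidity shows that the condition means that the conjugacy class of $\gamma$ in $\bar K$ is locally constant. For $g\in K$ let $\tilde K^g$ be the preimage in $K$ of the centralizer of $\bar g\in\bar K$. Its Lie algebra is $\fk^g$. With $G_\Lambda=\Lambda X\times_XG$ we get
\begin{equation}\label{eq:sectors}
(\Lambda X)_{|U}=\bigsqcup_{[\bar g]}\,[P^g/\bar K^{\bar g}],\qquad (G_\Lambda)_{|U}=\bigsqcup_{[\bar g]}\,[P^g/\tilde K^g].
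\end{equation}
If $X$ is smooth and proper, then $\Lambda X$ is thus a disjoint union, possibly uncountable, of proper smooth stacks (compare \cite{Par26}).

The map $\Lambda G\to G_\Lambda$ is a principal bundle for the \emph{discrete} group $U(1)$. On $[P^g/\tilde K^g]$ it is associated with the locally constant character $k\mapsto kgk^{-1}g^{-1}$. We let $\cL$ be the sheaf on $G_\Lambda$ of locally constant functions of weight one on this bundle. For orbispaces it is the local system of \cite{BSS08}.\footnote{The other sign convention replaces weight one by weight minus one. This affects none of the proofs.}

\subsection{The topological definition}

\subsubsection{}
Let $G\to X$ be a topological local quotient. A \emph{coordinate} consists of a finite, possibly empty set $I'\subseteq\cF$, an open set $U\subseteq U_{I'}$, and a continuous equivariant map from $(P_{I'})_{|U}$ to a finite-dimensional real representation of $K_{I'}$ on which the band acts trivially. For $I'=\emptyset$ this is just a function on $U$.

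An \emph{index} $\alpha$ consists of an admissible set $I$ and finitely many coordinates whose sets $I'$ are contained in $I$. Let $U_\alpha$ be the common domain, $K_\alpha=K_I$, and $V_\alpha$ the product of the representations. The coordinates give maps
$$v_\alpha:(P_I)_{|U_\alpha}\to V_\alpha,\qquad \bar v_\alpha:U_\alpha\to V_\alpha/K_\alpha .$$
For $\alpha\subseteq\beta$ we have a projection of actions $(V_\beta,K_\beta)\to(V_\alpha,K_\alpha)$, compatible with these maps.

\begin{ddd}\label{def:top}
We set $\cD_G=\colim\bar v_\alpha^{-1}\cA_{V_\alpha,K_\alpha}$ and $H^*_{per}(X;G)=H^*(\Gamma_c(|X|,\cD_G))$.
\end{ddd}

\begin{lem}\label{lem:Dstalk}
The sheaf $\cD_G$ is c-soft. Evaluation at a point over $x$ is a quasi-isomorphism $(\cD_G)_x\to R_1(H_x)$.
\end{lem}

\begin{proof}
Let $h:|X|\to[0,1]$ be continuous with compact support, and let $\psi$ be a smooth function on $\R$ which is $0$ near $0$ and $1$ near $1$. Regarding $h$ as a coordinate, $\psi$ acts on $\cD_G$ by multiplication. It acts by $0$ where $h=0$ and by $1$ where $h=1$. These cut-offs show that $\cD_G$ is c-soft.

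Let $p\in P_I$ lie over $x$. Its orbit embeds equivariantly in a representation of $\bar K_I$ by the Mostow--Palais theorem. Tietze's theorem and averaging extend the embedding to a coordinate. Hence the indices for which $v_\alpha(p)$ has stabilizer exactly $H_x$ are cofinal. For each of them, evaluation is a quasi-isomorphism by Proposition \ref{prop:poincare}.
\end{proof}

By Lemmas \ref{lem:soft} and \ref{lem:Dstalk}, enlarging $\cF$ does not change $H^*_{per}(X;G)$.

\subsection{De Rham complexes}

\subsubsection{}
In this subsection $X$ is a proper smooth stack and the frames are smooth.

\begin{ddd}\label{def:dR}
We set $\cA_G=\colim\cA_{P_I,K_I}$, where $I$ runs through the admissible sets, and $H^*_{dR,per}(X;G)=H^*(\Gamma_c(|X|,\cA_G))$. We define $\cA^\infty_G$ in the same way.
\end{ddd}

Thus a section of $\cA_G$ is locally a bouquet on a chart, and two such are identified if they agree on a fibre product of frames. By Lemma \ref{lem:descent} each map $\cA_{P_I,K_I}\to(\cA_G)_{|U_I}$ is an injective quasi-isomorphism. The sheaf $\cA_G$ is c-soft, and by Proposition \ref{prop:poincare} its stalk at $x$ is quasi-isomorphic to $R_1(H_x)$. The same holds for $\cA_G^\infty$ and $R_1^\infty(H_x)$. Again $\cF$ may be enlarged at will.

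\subsubsection{}
By (\ref{eq:sectors}), the complex $C(P_I,K_I)$ is the product over the classes $[\bar g]$ of the Cartan complexes of $(P_I^g,\tilde K_I^g)$ with coefficients in $\cL$. It therefore defines a complex of sheaves $\cC_I$ on the part of $|\Lambda X|$ over $U_I$. We set $\cC_G=\colim\cC_I$. The operators of Lemma \ref{lem:descent} are local on $|\Lambda X|$, so each $\cC_I\to\cC_G$ is a quasi-isomorphism where defined.

Let $C(\Lambda X;\cL)$ be the complex of those global sections of $\cC_G$ which are unchanged under $\xi\mapsto\xi+\eta$ for $\eta$ in the Lie algebra $i\R$ of the band. Its elements are locally Cartan forms on $(P_I^g,\bar K_I^{\bar g})$ with coefficients in $\cL$.

\subsubsection{}
A \emph{potential} is a section $B$ of the colimit of the sheaves of Cartan forms of degree two on the $(P_I,K_I)$ such that
$$B(\xi+\eta)=B(\xi)+\eta\qquad\text{for }\eta\in i\R .$$
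Its \emph{curvature} $\lambda=DB$ is locally a closed Cartan three-form on $(P_I,\bar K_I)$. Potentials exist: choose invariant linear projections $\fk_i\to i\R$ on charts and combine them by a partition of unity on $|X|$.

\subsubsection{}\label{par:potential}
In two cases one can choose $B$ such that $\lambda$ is a form of the usual kind.

First let $X=[M/\Gamma]$ with $\Gamma$ a compact Lie group. The gerbe is presented by an equivariant bundle gerbe on a submersion $Y\to M$, with equivariant connection and curving \cite[Sec.~2]{TX15}. We include in $\cF$ the frame $M\times_XG$, whose group is $\Gamma$, and use only those $I$ which contain it. They are cofinal and come with compatible morphisms $q:(P_I,K_I)\to(M,\Gamma)$.

The map $P_I\to G$ determines a rank one module over the pull-back of the bundle gerbe. This is a $K_I$-equivariant line bundle of weight one on $Y\times_MP_I$. Its invariant connections compatible with the connection of the gerbe form an affine space over $\Omega^1(P_I)^{K_I}$. We choose one for each chart and combine them by a partition of unity. The equivariant curvature of the result, corrected by the curving, descends to $P_I$. It is a potential with $DB=q^*\lambda$, where $\lambda$ is a non-zero constant multiple of the equivariant three-curvature on $M$.

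Secondly let $X$ be an orbifold. We take for $Y$ an atlas of $X$ which lifts to $G$, and a connection on the gerbe as in \cite[Sec.~3.2]{BSS08}. The same construction gives a potential whose curvature is a constant multiple of the three-form of that connection.

\subsubsection{}
Let $X=[M/\Gamma]$, and let $B$ be as in \ref{par:potential}. For $\gamma\in\Gamma$ let $L^\gamma\to M^\gamma$ be the flat line bundle determined by $\cL$. Its fibre at $m$ consists of the weight one functions on the circle of lifts of $\gamma$ to $H_m$. A section is parallel if its value at each fixed lift $g\in K_I$ is locally constant on $P_I^g$.

Let $m\in M^{\gamma,\eta}$. Choose $p\in P_I$ over $m$ and lifts $g,\tilde\eta$ of $\gamma,\eta$ which fix $p$. Let $\mu$ be the value at $p$ of the degree zero part of $B(\tilde\eta)$. We define
$$\tau_{\gamma,\eta}:L^\gamma_m\to L_m^{\gamma e^\eta},\qquad (\tau_{\gamma,\eta}l)(ge^{\tilde\eta})=e^{\mu}\,l(g).$$
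This does not depend on the choices, since $B$ is equivariant and changing $\tilde\eta$ by $\eta'\in i\R$ multiplies both sides by $e^{\eta'}$.

We let $\Omega_\lambda(M,\Gamma;L)$ be the space of equivariant families $\omega_\gamma:\mathrm{Lie}(\Gamma)^\gamma\to\Omega(M^\gamma,L^\gamma)$ which satisfy (E) and, for commuting $\xi,\eta\in\mathrm{Lie}(\Gamma)^\gamma$,
\begin{equation}\label{eq:glue}
\omega_{\gamma e^\eta}(\xi)=\tau_{\gamma,\eta}\,\omega_\gamma(\xi+\eta)\qquad\text{on }M^{\gamma,\eta}.
\end{equation}
The differential is $d^L-\iota_{\xi_M}+\lambda(\xi)$. Using germs as in Definition \ref{def:bouquet}(2) we obtain $\Omega_\lambda^\infty(M,\Gamma;L)$.

\begin{prop}\label{prop:small}
The map $\omega\mapsto e^Bq^*\omega$ is a quasi-isomorphism of complexes of sheaves on $M/\Gamma$ from $\Omega_\lambda(M,\Gamma;L)$ to $\cA_G$, and from $\Omega^\infty_\lambda(M,\Gamma;L)$ to $\cA^\infty_G$. For an orbifold $X$ it is a quasi-isomorphism to $\cA_G$ from the two-periodic complex $(\Omega_{LX}(\cL),d+\lambda)$, pushed forward to $|X|$.
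\end{prop}

\begin{proof}
The $g$-component of $q^*\omega$ is made scalar by evaluating $L$ at $g$. Since $B(\xi+\tilde\eta)-B(\xi)$ is the degree zero part of $B(\tilde\eta)$, condition (\ref{eq:glue}) for $\omega$ is equivalent to (G) for $e^Bq^*\omega$. We also have $D\circ e^B=e^B\circ(D+\lambda)$. This shows that $\Omega_\lambda$ is a complex and that our map is a chain map.

In the same way, multiplication by $e^B$ identifies the twisted complex $\Omega_\lambda(P_I,\bar K_I;L)$ with $\cA_{P_I,K_I}$. Here we use that (G) and weight one imply $\omega_g(\xi+\eta)=e^\eta\omega_g(\xi)$ for $\eta\in i\R$.

Write $\bar K_I=\Gamma\times\bar K'$. Then $q:P_I\to M$ is a principal $\bar K'$-bundle over $U_I$. Let $\theta$ be a $\Gamma$-invariant connection on it. The operators $\Phi_{t\theta}$ are multiplicative, are linear over functions, and fix $q^*\lambda$. They therefore preserve (\ref{eq:glue}) and commute with the twisted differential. The proof of Lemma \ref{lem:descent} now shows that $q^*$ is a homotopy equivalence of twisted complexes.

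The assertion on orbifolds is local, and locally it is the case of a finite group $\Gamma$.
\end{proof}

\subsection{Comparison}

\subsubsection{}
We first compare the two periodic complexes.

\begin{theorem}\label{thm:compare}
For every gerbe $G$ with band $U(1)$ over a proper smooth stack $X$, the complexes $\cD_G$ and $\cA_G$ are canonically quasi-isomorphic. In particular $H^*_{per}(X;G)\cong H^*_{dR,per}(X;G)$.
\end{theorem}

\begin{proof}
Let $\cD_G^{sm}$ be defined like $\cD_G$, but with smooth coordinates only. Lemma \ref{lem:Dstalk} holds for it with the same proof; a tubular neighbourhood provides the smooth extension of the embedding. The inclusion of indices and the pull-backs $v_\alpha^*$ give chain maps
$$\cD_G\leftarrow\cD_G^{sm}\to\cA_G .$$
Both commute with the evaluations at a point over $x$, which are quasi-isomorphisms onto $R_1(H_x)$. So both are quasi-isomorphisms, and Lemma \ref{lem:soft} applies.
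\end{proof}

\subsubsection{}
Next we prove the direct generalization of (\ref{eq:bss}).

\begin{theorem}\label{thm:sectors}
For every gerbe $G$ with band $U(1)$ over a proper smooth stack $X$ there is a canonical isomorphism $H^*(G_\Lambda;\cL)\cong H^*(\Gamma(|\Lambda X|,\cC_G))$. Every potential $B$ with curvature $\lambda$ gives an isomorphism of complexes
$$\big(C(\Lambda X;\cL)[[z]],\ D+\lambda\tfrac d{dz}\big)\to\Gamma(|\Lambda X|,\cC_G),\qquad z\mapsto B .$$
\end{theorem}

\begin{proof}
Let $T_\bullet$ be the nerve of an atlas of $G_\Lambda$. The total complex of $\Omega(T_\bullet;\cL)$ computes $H^*(G_\Lambda;\cL)$; see \cite{Beh04}. In the definition of $\cC_I$ replace $P_I^g$ by $T_n\times_{G_\Lambda}P_I^g$, which is a principal $\tilde K_I^g$-bundle over an open subset of $T_n$. We get complexes of fine sheaves $\cC_{I,n}$ and $\cC_n=\colim\cC_{I,n}$ on $T_n$. Pull-back gives maps of total complexes
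$$\Gamma(|\Lambda X|,\cC_G)\to\Gamma(T_\bullet,\cC_\bullet)\leftarrow\Omega(T_\bullet;\cL).$$
By Cartan's theorem on free actions, $\Omega_{T_n}(\cL)$ maps quasi-isomorphically to each $\cC_{I,n}$, hence to $\cC_n$. So the second map is a quasi-isomorphism.

The first map is obtained by taking global sections of bounded below complexes of fine sheaves on $|\Lambda X|$. It therefore suffices to work over an open subset of some $P_I^g/\tilde K_I^g$. There we may replace both colimits by their terms for this $I$. Let $N\subseteq P_I^g$ be the corresponding invariant open set. Then $N_\bullet=T_\bullet\times_{G_\Lambda}N$ is the \v Cech nerve of a surjective submersion onto $N$. Hence
$$0\to\Omega^k(N)\to\Omega^k(N_0)\to\Omega^k(N_1)\to\cdots$$
is exact, by local sections and a partition of unity. By averaging, it stays exact if we tensor with a finite-dimensional representation of $\tilde K_I^g$ and take invariants. So the first map is a quasi-isomorphism, too. Passing to the union of two atlases shows that the resulting isomorphism is independent of the atlas.

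For the second assertion let $\partial$ be the derivative in the direction of $i\R$. It is locally nilpotent on polynomial families, and $\partial B=1$. So every section of $\cC_G$ is uniquely a polynomial in $B$ with coefficients in $\ker\partial$. Finally, $D(B^k\omega)=B^kD\omega+kB^{k-1}\lambda\omega$.
\end{proof}

\subsubsection{}
Let $X$ be an orbifold and $B$ as in \ref{par:potential}. The groups $\bar K_I^{\bar g}$ act locally freely, so $\Omega(LX;\cL)\to C(\Lambda X;\cL)$ is a quasi-isomorphism by Cartan's theorem. Filtering by the degree in $z$ we obtain (\ref{eq:bss}). The choice of $\lambda$ is immaterial: a constant factor is absorbed by rescaling $z$, and an exact form $d\beta$ by the automorphism $\exp(\beta\frac d{dz})$.

\section{The Chern character}

\subsection{Construction}\label{sub:construction}

\subsubsection{}
Let $G\to X$ be a local quotient. The disjoint union $\cG^0$ of countably many charts which cover is an atlas of $G$. Let $\cG$ be the associated proper groupoid. The Haar measures of the groups $K_i$ form a Haar system on it. Let $C^*(X,G)$ be the $C^*$-completion of the convolution algebra of compactly supported functions of weight one on $\cG^1$. As in \cite{TXL04} we put $K^*(X;G)=K_*(C^*(X,G))$.

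The algebra $C^*(X,G)$ is a $C_0(|X|)$-algebra. For a locally closed set $Z\subseteq|X|$ let $\bK^*(Z)$ be the complexified $K$-theory of the subquotient belonging to $Z$.

\subsubsection{}\label{par:kuenneth}
Until \ref{par:topch} we assume that $X$ is smooth and proper, and put $\bH^*(Z)=H^*(\Gamma_c(Z,\cA_G))$. Both $\bK$ and $\bH$ are contravariant for closed inclusions and covariant for open inclusions. Both have natural six-term sequences and commute with increasing unions of open subsets.

We use the same notation for $X\times\R^n$. The product $\cA_G\boxtimes\Omega_{\R^n}\to\cA_{G\times\R^n}$ is a quasi-isomorphism of complexes of c-soft sheaves, as one sees on stalks. So for locally closed $Y\subseteq\R^n$ we get
\begin{equation}\label{eq:kuenneth}
\bH^*(Z\times Y)\cong\bH^*(Z)\otimes H_c^*(Y;\C).
\end{equation}
In particular $\bH$ is homotopy invariant and vanishes on $Z\times[0,1)$, just like $\bK$.

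\subsubsection{}
Let $E$ be an equivariant vector bundle on $(M,K)$ with invariant connection $\nabla$. Its moment $\mu(\xi)$ is the difference between the action of $\xi$ on sections and $\nabla_{\xi_M}$. The forms
$$\ch(E,\nabla)_g(\xi)=\mathrm{tr}\big(g\exp(\nabla^2+\mu(\xi))\big)_{|M^g}$$
are $D$-closed, natural, additive and multiplicative \cite{DV93}. They satisfy (E), since $\mu$ is linear in $\xi$. They satisfy (G), since on $M^{g,\eta}$ the endomorphism $\mu(\eta)$ is the action of $\eta$ on the fibres and commutes with $g$, $\nabla^2$ and $\mu(\xi)$. If $E$ has weight one, then so has $\ch(E,\nabla)$.

\subsubsection{}
Vector bundles of weight one on all of $G$ need not exist, so we work with local ones. A \emph{system} is a countable family of hermitian vector bundles $E_i$ of weight one on open substacks $G_{|O_i}$. Each is equipped with an invariant connection on its pull-back to some $P_I$ with $O_i\subseteq U_I$. The system is \emph{full} if, for every $x$, each irreducible weight one representation of $H_x$ occurs in some fibre $E_{i,x}$. The bundles $P\times W$, where $(P,K)$ runs through countably many covering charts and $W$ through the irreducible weight one representations of $K$, form a full system.

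Consider the $*$-algebra of finite matrices $(b_{ij})$, where $b_{ij}:E_j\to E_i$ is a smooth bundle map over $G$ with compact support in $O_i\cap O_j$. Let $\fB$ be its completion in the supremum of the fibrewise operator norms.

\begin{lem}\label{lem:morita}
For a full system, $\fB$ is $C_0(|X|)$-linearly Morita equivalent to $C^*(X,G)$. The equivalence is compatible with enlarging the system.
\end{lem}

\begin{proof}
This is the Green--Julg argument. Let $\mathcal E$ be the direct sum of the spaces of compactly supported continuous sections of the $E_i$ over the corresponding open parts of $\cG^0$. For $s,t\in\mathcal E$ the matrix coefficient $\gamma\mapsto\langle s,\gamma t\rangle$ is a compactly supported function of weight one on $\cG^1$. This makes $\mathcal E$ a pre-Hilbert module over $C^*(X,G)$.

The rank one operator of $s$ and $t$ is the average of $s\otimes t^*$ over $\cG$. Multiplying by a cut-off function for $\cG$, one writes every compactly supported continuous bundle map as a finite sum of such averages. So the compact operators of the module are $\fB$.

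Every irreducible representation of $C^*(X,G)$ factors through a fibre over some $x\in|X|$. It thus corresponds to an irreducible weight one representation $\pi$ of $H_x$. The localization of $\mathcal E$ at this representation is $\bigoplus_i\Hom_{H_x}(\pi,E_{i,x})\ne0$. Hence the module is full.
\end{proof}

\subsubsection{}
Let $Z$ be locally closed. After replacing $|X|$ by an open subset we may assume that $Z$ is closed. A \emph{cycle} over $Z$ is a self-adjoint $n\times n$-matrix $a=a_0+b$, where $a_0$ is scalar and $b$ has entries in the uncompleted algebra, such that $\frac12$ is not in the spectrum of $a$ in $M_n((\fB_{|Z})^+)$. Let $p(a)$ denote the spectral projection for $(\frac12,\infty)$.

For $x\in Z$ choose a finite set $J$ of indices with $x\in O_j$ for $j\in J$, such that near $x$ all $b_{ij}$ with $i\notin J$ or $j\notin J$ vanish. Near $x$, both $a$ and $a_0$ act on $E=(\bigoplus_{j\in J}E_j)^n$ without the eigenvalue $\frac12$. On a suitable $P_I$ we have the direct sum connection $\nabla$, and we set
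\begin{equation}\label{eq:ch}
\ch(a)=\ch\big(p(a)E,\ p(a)\nabla\big)-\ch\big(p(a_0)E,\ p(a_0)\nabla\big).
\end{equation}
Enlarging $J$ adds the same summand to both terms. So the local forms glue to a closed even section of $\cA_G$ over $Z$. Its support is contained in that of $b$ and is therefore compact.

\begin{lem}\label{lem:ch}
Formula (\ref{eq:ch}) defines a homomorphism $\ch:\bK^0(Z)\to\bH^{0}(Z)$ which does not depend on the full system. It commutes with the maps induced by closed and open inclusions. If $F$ is a vector bundle pulled back from an open subset of a factor $\R^n$, or from $[*/\Gamma]$ when $X=[M/\Gamma]$, then $\ch(y\cdot[F])=\ch(y)\,\ch(F)$.
\end{lem}

\begin{proof}
Every projection in $M_n((\fB_{|Z})^+)$ is approximated by cycles, and every path of projections by piecewise linear paths of cycles. For a linear path, (\ref{eq:ch}) defines a class in $\bH^0(Z\times[0,1])$, so its endpoints have the same class by (\ref{eq:kuenneth}). The formula is additive for block sums. It thus defines a homomorphism on $K_0((\fB_{|Z})^+)$, which we restrict to $K_0(\fB_{|Z})$.

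A cycle for one system is a cycle, with the same form, for its union with any other system. With Lemma \ref{lem:morita} this gives the independence. Restricting a cycle, or extending it by zero, has the same effect on its form. Finally, multiplication by $[F]$ is induced by $b\mapsto b\otimes1$ for the system $(E_i\otimes F)$, and Chern forms are multiplicative.
\end{proof}

In odd degree we define $\ch$ by passing to $Z\times\R$.

\subsubsection{}\label{par:topch}
Now let $G\to X$ be a topological local quotient, and put $\bH^*(Z)=H^*(\Gamma_c(Z,\cD_G))$. Paragraph \ref{par:kuenneth} remains valid, where forms on $\R^n$ enter through the coordinate $X\times\R^n\to\R^n$.

We use systems of bundles $E_i=P_i\times W_i$ with the trivial connection, if necessary tensored with a bundle from an open subset of $\R^n$. In place of smooth bundle maps we take compactly supported sections of
$$\colim\bar v_\alpha^{-1}\big(\text{smooth equivariant maps }V_\alpha\to\Hom(W_j,W_i)\big).$$
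Composition with $v_\alpha$ turns such a section into a continuous bundle map. Every compactly supported continuous bundle map arises in this way. Indeed it is itself a coordinate, so we can take the corresponding linear map times a cut-off from the proof of Lemma \ref{lem:Dstalk}.

Near each point a cycle is now a smooth matrix function on an open subset of some $V_\alpha$. So (\ref{eq:ch}) defines a section of $\cD_G$. Two cycles with the same underlying continuous matrix are joined by a linear path of cycles. Lemmas \ref{lem:morita} and \ref{lem:ch} therefore hold with the same proofs.

If $X$ is smooth, a cycle with smooth coordinates has a Chern form in $\cD_G^{sm}$ which maps to both of our Chern forms. So the two characters correspond under Theorem \ref{thm:compare}.

\subsection{The isomorphism theorem}

\subsubsection{}
The remainder of this subsection proves the following theorem.

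\begin{theorem}\label{thm:chern}
For every local quotient $G\to X$, the Chern character
$$\ch:K^*(X;G)\otimes\C\to H^*_{per}(X;G)$$
is an isomorphism. For every gerbe with band $U(1)$ over a proper smooth stack it is an isomorphism onto $H^*_{dR,per}(X;G)$.
\end{theorem}

We call a locally closed set $Z\subseteq|X|$ \emph{good} if $\ch:\bK^0(Z\times\R^n)\to\bH^0(Z\times\R^n)$ is bijective for all $n\ge0$. We show that every $Z$ is good.

\begin{lem}\label{lem:good}
The following hold in the smooth and in the topological case.
\begin{enumerate}
\item If $\ch$ is bijective on $Z\times\R^n$ for all large $n$, then $Z$ is good.
\item Let $F\subseteq Z$ be closed. If two of the sets $F$, $Z$, $Z\setminus F$ are good, so is the third.
\item Suppose that each point of $Z$ has an open neighbourhood in $Z$ all of whose open subsets are good. Then all locally closed subsets of $Z$ are good.
\end{enumerate}
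\end{lem}

\begin{proof}
(1) Let $\mathcal H$ be the Hopf bundle on $\R^3\setminus\{0\}\supset S^2$. By Bott periodicity, the product with $[\mathcal H]-1$ maps $\bK^0(Z)$ isomorphically onto $\bK^0(Z\times\R^2)\subseteq\bK^0(Z\times S^2)$. By (\ref{eq:kuenneth}) the product with $\ch(\mathcal H)-1$ does the same for $\bH^0$. By Lemma \ref{lem:ch} the Chern character intertwines these maps. Apply this to the sets $Z\times\R^n$.

(2) Put $O=Z\setminus F$ and $Y=(Z\times\{0\})\cup(F\times[0,1))$. The open subset $O\times\{0\}\subseteq Y$ has complement $F\times[0,1)$, so its inclusion induces an isomorphism in both theories. By naturality of the six-term sequence, the boundary map of $(Z,F)$ is, up to the suspension isomorphism and a sign, the composition
$$\bK^0(F\times(0,1))\to\bK^0(Y)\xleftarrow{\ \cong\ }\bK^0(O),$$
and likewise for $\bH$. These maps come from open inclusions and so commute with $\ch$. The same is true after taking products with $\R^n$. The five lemma gives bijectivity for large $n$, and (1) applies.

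(3) Cover $Z$ by countably many such neighbourhoods $O_k$. By (2), all their locally closed subsets are good. An open subset of $O_1\cup\dots\cup O_k$ is the union of an open subset of $O_1\cup\dots\cup O_{k-1}$ and a closed complement contained in $O_k$. So it is good, by (2) and induction. Passing to increasing unions shows that all open subsets of $Z$ are good, and (2) gives the rest.
\end{proof}

\subsubsection{}\label{par:smoothcase}
We now treat a proper smooth stack. By Lemma \ref{lem:good}(3) we may assume that it has a global linear chart. Then there are finitely many orbit types. So the function $x\mapsto(\dim H_x,|\pi_0H_x|)$ takes finitely many values. It is upper semicontinuous for the lexicographic order. In a linear chart $(V,H)$ centred at $x$, the level set through $x$ is $V^H$. By parts (2) and (3) of the lemma it remains to show that every open subset $Z\subseteq V^H$ is good. Since $Z\times\R^n$ is again a set of this kind, we may take $n=0$.

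We use the full system $(V\times\pi)$ with trivial connections, where $\pi$ runs through the irreducible weight one representations of $H$. By Schur's lemma $\fB_{|Z}=\bigoplus_\pi C_0(Z)$. Hence $\bK^0(Z)=K_c^0(Z)\otimes R_1(H)$.

By Proposition \ref{prop:poincare} the maps
$$(\cA_G)_{|Z}\leftarrow(\cA_{V,H})_{|Z}\to\cA_{Z,H}\leftarrow\Omega_Z\otimes R_1(H)$$
are quasi-isomorphisms. Hence $\bH^0(Z)=H_c^{ev}(Z;\C)\otimes R_1(H)$.

Over $Z$ a cycle is a sum $\bigoplus a_\pi\otimes1_\pi$. Its Chern form restricts to $\sum_\pi\ch(a_\pi)\,\chi_\pi(ge^\xi)$, where $\ch(a_\pi)$ is the ordinary Chern--Weil form. So our map is the classical compactly supported Chern character of the manifold $Z$, tensored with $R_1(H)$. This is an isomorphism.

\subsubsection{}
Finally we treat a topological local quotient. By Lemma \ref{lem:good}(3) we may assume that there is a global chart $(P,K)$. Every open set is an increasing union of relatively compact open sets, and these are differences of compact sets. So it suffices to show that a compact set $Z$ is good.

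By the Peter--Weyl theorem there is a sequence of coordinates on $P$ which separates the points of $P_{|Z}$. Let $v_m:P\to V_m$ be the product of the first $m$ of them, and $Z_m=\bar v_m(Z)\subseteq V_m/K$. Then $P_{|Z}=\lim v_m(P_{|Z})$ and $Z=\lim Z_m$. Each $Z_m$ is good for the smooth gerbe $[V_m/K]\to[V_m/\bar K]$, by \ref{par:smoothcase}.

For the system of trivial bundles $P\times W$, the algebra $\fB_{|Z}$ consists of the equivariant continuous maps from $P_{|Z}$ to the compact operators on $\bigoplus W$. By the Stone--Weierstrass theorem and averaging, it is the inductive limit of the corresponding algebras for the $Z_m$. Hence $\bK^*(Z)=\colim\bK^*(Z_m)$.

A descending chain of compact Lie groups stabilizes. So for $p\in P_{|Z}$ and large $m$, the points $p$ and $v_m(p)$ have the same stabilizer. By Proposition \ref{prop:poincare} and Lemma \ref{lem:Dstalk}, the map
$$\colim_m\bar v_m^{-1}\cA_{V_m,K}\to\cD_G$$
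is thus a quasi-isomorphism over $Z$. By the continuity of sections on inverse limits of compact spaces \cite[II.14]{Bre97}, the sections of the left-hand side over a compact set $F\subseteq Z$ are $\colim_m\Gamma(\bar v_m(F),\cA_{V_m,K})$. In particular this sheaf is c-soft. Lemma \ref{lem:soft} gives $\bH^*(Z)=\colim\bH^*(Z_m)$.

Both descriptions persist after taking the product with $\R^n$. They are compatible with $\ch$, since a cycle on $V_m$, multiplied by a cut-off equal to $1$ near $Z$, is a cycle in the sense of \ref{par:topch}. So $Z$ is good, and Theorem \ref{thm:chern} is proved.\hfill$\Box$

\subsection{Smooth coefficients}

\subsubsection{}
The last theorem needs the following result on class functions.

\begin{lem}\label{lem:scalars}
Let $\Gamma$ be a compact Lie group. Then $R^\infty(\Gamma)$ is flat over $R(\Gamma)$. If $H$ is a central $U(1)$-extension of a closed subgroup of $\Gamma$, then multiplication
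$$R_1(H)\otimes_{R(\Gamma)}R^\infty(\Gamma)\to R_1^\infty(H)$$
is an isomorphism.
\end{lem}

\begin{proof}
First let $\Gamma=U(n)$, with diagonal torus $T$ and Weyl group $W$. By Lemma \ref{lem:class} we have $R^\infty(\Gamma)=C^\infty(T)^W$. The ring $R(T)$ is free over $R(\Gamma)$. It is classical that the operator
$$\delta f=\prod_{i<j}(t_i-t_j)^{-1}\sum_{w\in W}\mathrm{sgn}(w)\,wf$$
gives a perfect pairing $\delta(ff')$ on it. Let $(b_k)$ and $(b_k^*)$ be dual bases. Being a composition of divided differences, $\delta$ is a continuous map $C^\infty(T)\to C^\infty(T)^W$. So the identity $f=\sum b_k\,\delta(b_k^*f)$ extends to smooth $f$, and
$$R(T)\otimes_{R(\Gamma)}R^\infty(\Gamma)=C^\infty(T).$$

By Malgrange's theorem \cite[Ch.~VI]{Mal66}, smooth germs are flat over real analytic germs. These in turn are flat over $R(T)$. The localizations of $C^\infty(T)$ at its maximal ideals are the rings of germs. So $C^\infty(T)$ is flat over $R(T)$, hence over $R(\Gamma)$. The same then holds for its direct summand $R^\infty(\Gamma)$.

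For a closed subgroup $Q\subseteq T$, the ideal of $Q$ in $C^\infty(T)$ is generated by its ideal in $R(T)$, by Hadamard's lemma. Therefore $R(Q)\otimes_{R(\Gamma)}R^\infty(\Gamma)=C^\infty(Q)$.

By Lemma \ref{lem:class} and averaging over the groups $W_j$, the multiplication map for $H$ is a retract of the sum of the multiplication maps for its Cartan subgroups $Q_j$. These contain the central circle. Division by a character of weight one reduces the map for $Q_j$ to the one for $Q_j/U(1)$, which is conjugate to a subgroup of $T$. This proves the lemma for $U(n)$.

In general, embed $\Gamma$ in $U(n)$. The case $H=\Gamma\times U(1)$ gives $R^\infty(\Gamma)=R(\Gamma)\otimes_{R(U(n))}R^\infty(U(n))$. Both assertions follow by base change.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let a compact Lie group $\Gamma$ act on a compact manifold $M$, and let $G$ be a gerbe with band $U(1)$ over $X=[M/\Gamma]$. Then the Chern character induces isomorphisms
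\begin{align*}
K^*(X;G)\otimes\C&\cong H^*(\Omega_\lambda(M,\Gamma;L)),\\
(K^*(X;G)\otimes\C)\otimes_{R(\Gamma)}R^\infty(\Gamma)&\cong H^*(\Omega^\infty_\lambda(M,\Gamma;L)).
\end{align*}
\end{theorem}

\begin{proof}
The first isomorphism follows from Theorem \ref{thm:chern} and Proposition \ref{prop:small}.

Through the frame $M\times_XG$, the ring $R^\infty(\Gamma)=A^\infty(*,\Gamma)$ acts on $\cA^\infty_G$. By Lemma \ref{lem:ch} the Chern character is $R(\Gamma)$-linear. So it induces maps
$$\bK^*(Z)\otimes_{R(\Gamma)}R^\infty(\Gamma)\to H^*(\Gamma_c(Z,\cA_G^\infty)).$$
By flatness the left-hand side still has six-term sequences, and Lemma \ref{lem:good} holds for these maps. As in \ref{par:smoothcase}, we are reduced to an open set $Z\subseteq V^H$ in a linear chart.

Radial parallel transport identifies the $\Gamma$-frame over $V$ with $V\times\Gamma$, where $H$ acts on $\Gamma$ through the embedding $H/U(1)\to\Gamma$. So $R(\Gamma)$ and $R^\infty(\Gamma)$ act by restriction of class functions to $H$. The computation in \ref{par:smoothcase} identifies our map with
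$$K_c^*(Z)\otimes\big(R_1(H)\otimes_{R(\Gamma)}R^\infty(\Gamma)\big)\to H_c^*(Z;\C)\otimes R_1^\infty(H).$$
This is the tensor product of the classical Chern character with the isomorphism of Lemma \ref{lem:scalars}. Taking $Z=M/\Gamma$ and applying Proposition \ref{prop:small} gives the second isomorphism.
\end{proof}

\begin{thebibliography}{BBM85}

\bibitem[BBM85]{BBM85} P.~Baum, J.-L.~Brylinski, and R.~MacPherson. Cohomologie \'equivariante d\'elocalis\'ee. {\em C. R. Acad. Sci. Paris}, 300:605--608, 1985.

\bibitem[Beh04]{Beh04} K.~Behrend. Cohomology of stacks. In {\em Intersection theory and moduli}, ICTP Lect. Notes XIX, pages 249--294, 2004.

\bibitem[BG94]{BG94} J.~Block and E.~Getzler. Equivariant cyclic homology and equivariant differential forms. {\em Ann. Sci. \'Ecole Norm. Sup.}, 27:493--527, 1994.

\bibitem[Bre97]{Bre97} G.~Bredon. {\em Sheaf theory}. Second edition, Springer, 1997.

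\bibitem[BSS08]{BSS08} U.~Bunke, T.~Schick, and M.~Spitzweck. Inertia and delocalized twisted cohomology. arXiv:math/0609576.

\bibitem[BSS11]{BSS11} U.~Bunke, T.~Schick, and M.~Spitzweck. Periodic twisted cohomology and T-duality. {\em Ast\'erisque}, 337, 2011.

\bibitem[CS13]{CS13} M.~Crainic and I.~Struchiner. On the linearization theorem for proper Lie groupoids. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:723--746, 2013.

\bibitem[DM21]{DM21} P.~Dimakis and R.~Melrose. Equivariant K-theory and resolution II: Non-abelian actions. arXiv:2101.00069.

\bibitem[DV93]{DV93} M.~Duflo and M.~Vergne. Cohomologie \'equivariante et descente. {\em Ast\'erisque}, 215:5--108, 1993.

\bibitem[FHT08]{FHT08} D.~Freed, M.~Hopkins, and C.~Teleman. Twisted equivariant K-theory with complex coefficients. {\em J. Topol.}, 1:16--44, 2008.

\bibitem[GS99]{GS99} V.~Guillemin and S.~Sternberg. {\em Supersymmetry and equivariant de Rham theory}. Springer, 1999.

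\bibitem[GT10]{GT10} K.~Gomi and Y.~Terashima. Chern--Weil construction for twisted K-theory. {\em Comm. Math. Phys.}, 299:225--254, 2010.

\bibitem[Hua26]{Hua26} Z.~Huang. Equivariant cohomology of slice groupoids. arXiv:2606.30056.

\bibitem[KT26]{KT26} A.~Kraasch-Tarnowsky. Perspectives on the Bott spectral sequence for Lie groupoids. arXiv:2608.30743.

\bibitem[Mal66]{Mal66} B.~Malgrange. {\em Ideals of differentiable functions}. Oxford University Press, 1966.

\bibitem[Par26]{Par26} L.~Parasporo. On the fixed loci of a differentiable stack. arXiv:2611.36227.

\bibitem[RT85]{RT85} I.~Raeburn and J.~Taylor. Continuous trace $C^*$-algebras with given Dixmier--Douady class. {\em J. Austral. Math. Soc.}, 38:394--407, 1985.

\bibitem[Sch75]{Sch75} G.~Schwarz. Smooth functions invariant under the action of a compact Lie group. {\em Topology}, 14:63--68, 1975.

\bibitem[Seg68]{Seg68} G.~Segal. The representation ring of a compact Lie group. {\em Publ. Math. IH\'ES}, 34:113--128, 1968.

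\bibitem[TX06]{TX06} J.-L.~Tu and P.~Xu. Chern character for twisted K-theory of orbifolds. {\em Adv. Math.}, 207:455--483, 2006.

\bibitem[TX15]{TX15} J.-L.~Tu and P.~Xu. Periodic cyclic homology and equivariant gerbes. arXiv:1504.08064.

\bibitem[TXL04]{TXL04} J.-L.~Tu, P.~Xu, and C.~Laurent-Gengoux. Twisted K-theory of differentiable stacks. {\em Ann. Sci. \'Ecole Norm. Sup.}, 37:841--910, 2004.

\end{thebibliography}
\end{document}
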